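\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Wc}{\mathcal{W}_{\mathrm c}}
\newcommand{\Ws}{\mathcal{W}_{\mathrm s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}

\begin{document}

\title{The optimal number and placement of temperatures for infinite swapping in the low temperature limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
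\maketitle

\begin{abstract}
Replica methods for Markov chain Monte Carlo require a choice of how many temperatures to use and where to put them. We solve this design problem for the estimation of rare event probabilities under a Gibbs measure at low temperature $\eps$, by infinite swapping or by parallel tempering. For a fixed number of temperatures, Dupuis and Wu bounded the cost on the exponential scale and were led to a geometric ladder with ratio $1/2$. We let the number vary and show that for regular sets the optimal cost is at most polynomial in $1/\eps$. Its order is given by a norm of the conditioned Gibbs density, and a single ladder with $O(\log^2(1/\eps))$ temperatures attains this order for all rare sets at once. For estimators sampled at discrete times we also find the exact leading constant, and describe the ladders that attain it. The ratio $1/2$ turns out to be a critical point. In dimension $d$, the cost of a geometric ladder is exponential below it, is $\exp\{(\frac{d}{4\log2}+o(1))\log^2(1/\eps)\}$ at it, and is polynomial above it. Parallel tempering with a polylogarithmic swap rate and explicit weights attains the same optimal costs, so no sum over permutations is needed.
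\end{abstract}

\section{Introduction}

Markov chain Monte Carlo (MCMC) is the standard tool for computing averages under a Gibbs measure, and at low temperature it meets two separate difficulties. The chain seldom crosses energy barriers, and the events of interest may themselves have exponentially small probability. A method that is to deliver such a probability with small relative error must deal with both.

\emph{Parallel tempering} (PT) \cite{SW,Gey} runs $K$ replicas of the system at different temperatures and lets them exchange positions. \emph{Infinite swapping} (INS) \cite{DLPD} is its limit as the exchange rate tends to infinity, and comes with a weighted estimator. In either method the user has to choose the temperatures. Dupuis and Wu \cite{DW} studied this choice for INS, with $K$ fixed and the target temperature $\eps$ tending to zero. Assuming a large deviation principle on path space, they showed that inverse temperatures in geometric progression with ratio $1/2$ bring the exponential decay rate of the variance close to an ideal benchmark, with a gap that shrinks geometrically in $K$. The resulting bound on the cost is exponential in $1/\eps$ for every $K$, and it leaves open how $K$ should be chosen.

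In this paper we optimize over the number of temperatures and their values together. We attain the benchmark of \cite{DW}, and go on to determine the optimal cost up to a constant factor (for continuous time averages, in dimension at least three). For estimators sampled at discrete times we determine it up to a factor $1+o(1)$. The optimal design is quite different from the one suggested by fixed $K$. It uses many more than $\log^2(1/\eps)$ replicas. Almost all of them sit at one temperature, which is the one where the mean energy equals the energy of the rare event, if that temperature is allowed. It suffices to connect this temperature to the target by a geometric ladder whose ratio tends to $1$. By contrast, the ladder with ratio $1/2$ has superpolynomial cost. No large deviation principle is assumed.

The INS weights were applied to rare events with independent samples in \cite{DWS}, where the ratio $1/2$ already appears. Lu and Vanden-Eijnden \cite{LV} argued from the geometry of the symmetrized potential that many temperatures should be used. Most rigorous work concerns mixing. Eyring--Kramers estimates for INS with two temperatures are in \cite{MSTW}. Spectral gap bounds for PT with growing ladders are in \cite{WSH} and, with polynomial dependence on $1/\eps$, in \cite{Son,Rud}. Polynomial bounds for sequential Monte Carlo are in \cite{HIS}. These results control absolute errors, and do not give small relative error for an exponentially small probability. Our proofs borrow several classical devices: products of likelihood ratios along a ladder \cite{Neal,SVV}, the mixture weights of multiple importance sampling \cite{VG}, comparison of Dirichlet forms along paths \cite{DSC}, and lower bounds of Cram\'er--Rao type. The cyclic shift of the temperatures that we use is the one that governs the variational problem of \cite{DW}.

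Section \ref{sec:problem} sets up the problem, and Section \ref{sec:mcmc} defines the schemes and their cost. The main results are stated in Section \ref{sec:results}. Section \ref{sec:proof} proves the lower bounds and reduces the upper bounds to two error terms. Section \ref{sec:error} bounds these terms, completes the proofs and gives examples. The Appendix collects some Laplace estimates.

\section{Problem formulation}\label{sec:problem}

We work on the torus $M=\mathbb R^d/\mathbb Z^d$, that is, with periodic boundary conditions, and write $|B|$ for the volume of $B\subset M$. For a potential $V$ and $b\in\mathbb R$ let
\[
Z(b)\doteq\int_M e^{-bV}dx,\qquad p^{(b)}\doteq \frac{e^{-bV}}{Z(b)},\qquad \mu^{(b)}(dx)\doteq p^{(b)}(x)\,dx .
\]
The Gibbs measure at temperature $\eps$ is $\mu^\eps\doteq\mu^{(1/\eps)}$. It is invariant for $dX=-\nabla V(X)dt+\sqrt{2\eps}\,dW$. The following is in force throughout, except in Theorem \ref{thm:general}.

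\begin{condition}\label{con:V}
$V\in C^2(M)$ has a unique global minimum $y_1$. We have $V(y_1)=0$, and the Hessian of $V$ at $y_1$ is positive definite.
\end{condition}

Nothing is assumed about the other wells or critical points. Compared with \cite{DW}, nondegeneracy at $y_1$ is the only added assumption on $V$.

Fix $v>0$. A \emph{rare set} is a Borel set $A\subset\{V\ge v\}$ with $|A|>0$, and the problem is to estimate $\mu^\eps(A)$ with small relative error. The set may depend on $\eps$. When we say that $A$ is \emph{fixed}, it does not, and we take $v=V(A)\doteq\operatorname{ess\,inf}_AV$. Let
\[
L\doteq\log(1/\eps),\qquad \rho_A\doteq \frac{1_A\,p^{(1/\eps)}}{\mu^\eps(A)},
\]
so that $\rho_A$ is the Gibbs density conditioned on $A$. The results are expressed through its squared $L^2$ and $H^{-1}$ norms,
\[
N=N_\eps(A)\doteq\int_M\rho_A^2\,dx,\qquad
Q=Q_\eps(A)\doteq\sup_{g\in H^1(M)}\frac{\left(\int g\rho_A\,dx\right)^2}{\int (g^2+|\nabla g|^2)\,dx}.
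\]
Note that $1\le Q\le N$.

A fixed rare set is \emph{regular} if it is the closure of an open set with Lipschitz boundary. By the interior cone property it then contains, for small $\eps$, a ball of radius $c\eps$ on which $V\le v+\eps$. Hence $N\le\sup\rho_A\le C\eps^{-d}$ for regular sets.

We also fix $b_0>0$, and allow only temperatures up to $1/b_0$. Without some such limit a very hot replica would move arbitrarily fast at no charge. Positive constants $c,C$ may change from line to line. They depend on $V$, $v$, $b_0$ and any other data declared fixed, but never on $\eps$, on $K$ or on the choice of temperatures. All statements are for sufficiently small $\eps$.

\section{Accelerated MCMC}\label{sec:mcmc}

A \emph{ladder} is a sequence of inverse temperatures $1/\eps=\beta_1\ge\beta_2\ge\dots\ge\beta_K\ge b_0$, with $K\ge1$ arbitrary. (In the notation of \cite{DW}, $\beta_\ell=\alpha_\ell/\eps$.) We abbreviate $p_\ell\doteq p^{(\beta_\ell)}$ and $\mu_\ell\doteq\mu^{(\beta_\ell)}$. Let $\pi\doteq\mu_1\times\dots\times\mu_K$, with density $p(\bx)=\prod_\ell p_\ell(x_\ell)$. The symbols $E$, $\Var$ and $\Cov$, applied to functions on $M^K$, refer to $\pi$.

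\subsection{Parallel tempering}

Let $\bx^{ij}$ be $\bx$ with coordinates $i$ and $j$ exchanged. In PT with swap rate $a\in[0,\infty)$ the coordinates follow
\[
dX_\ell=-\nabla V(X_\ell)dt+\sqrt{2/\beta_\ell}\,dW_\ell ,
\]
with independent Wiener processes, and for each $\ell<K$ the state jumps from $\bx$ to $\bx^{\ell,\ell+1}$ at rate $a\,(1\wedge p(\bx^{\ell,\ell+1})/p(\bx))$. The process is reversible with respect to $\pi$. Its Dirichlet form is $\cE_a=\cE+a\sum_{\ell<K}D_{\ell,\ell+1}$, where $\cE=\sum_\ell\cE_\ell$ and
\[
\cE_\ell(f)\doteq\frac1{\beta_\ell}E|\nabla_\ell f|^2,\qquad
D_{ij}(f)\doteq\frac12\int\big(f(\bx)-f(\bx^{ij})\big)^2\,\big(p(\bx)\wedge p(\bx^{ij})\big)\,d\bx .
\]

\subsection{Infinite swapping}

For a permutation $\tau$ write $\bx_\tau=(x_{\tau(1)},\dots,x_{\tau(K)})$, and let
\[
w(\bx)\doteq\frac{p(\bx)}{\sum_\tau p(\bx_\tau)},\qquad \Pi f(\bx)\doteq\sum_\tau w(\bx_\tau)f(\bx_\tau).
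\]
Thus $\Pi$ is the orthogonal projection of $L^2(\pi)$ onto the symmetric functions. The INS process \cite{DLPD,DW} is
\[
dX_i=-\nabla V(X_i)dt+\sqrt{2t_i(\bX)}\,dW_i,\qquad t_i(\bx)\doteq\sum_\tau \frac{w(\bx_\tau)}{\beta_{\tau^{-1}(i)}} ,
\]
and the INS estimator of $\mu^\eps(A)$ is the time average of
\[
F_A\doteq\Pi\big[1_A(x_1)\big].
\]
Let $\nu(\bx)=\frac1{K!}\sum_\tau p(\bx_\tau)$. Since $\nabla_i(t_i\nu)=-\nu\nabla V(x_i)$, the process is reversible with respect to $\nu\,d\bx$, with Dirichlet form $\sum_i\int t_i|\nabla_if|^2\nu\,d\bx$. Its semigroup preserves the symmetric functions, and on these the measure and the form coincide with $\pi$ and $\cE$. We therefore treat INS as the case $a=\infty$, where $\cE_\infty$ is $\cE$ restricted to symmetric functions.

\subsection{Performance measure}

\begin{definition}
An observable $G\in L^2(\pi)$ is \textbf{admissible} for $A$ if $\Pi G=F_A$, or equivalently if
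\begin{equation}\label{eq:adm}
E[Gu]=E[1_A(x_1)u]\quad\text{for all symmetric }u\in L^2(\pi).
\end{equation}
A \textbf{scheme} consists of a ladder, a swap rate $a\in[0,\infty]$ and an admissible $G$, with $G=F_A$ when $a=\infty$.
\end{definition}

This class contains INS, ordinary PT with $G=1_A(x_1)$, and weightings that use only some of the permutations. Every admissible $G$ has mean $\mu^\eps(A)$ and satisfies $\Var G\ge\Var F_A$.

Start the process in equilibrium. We consider the continuous time average used in \cite{DW}, and the average sampled at integer times:
\[
\theta_{\mathrm c}^T\doteq\frac1T\int_0^TG(\bX(t))\,dt,\qquad \theta^T_{\mathrm s}\doteq\frac1T\sum_{t=1}^TG(\bX(t)).
\]
Both are unbiased. If $m$ is the spectral measure of $G-EG$ for the negative of the generator, then $T\Var\theta^T_{\mathrm c}$ and $T\Var\theta^T_{\mathrm s}$ increase to
\[
\sigma_{\mathrm c}^2=\int\frac2\lambda\,m(d\lambda)\qquad\text{and}\qquad\sigma^2_{\mathrm s}=\int\coth(\lambda/2)\,m(d\lambda).
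\]
The variational formula for the first integral (see \cite{KV}) and the bounds $1\vee\frac2\lambda\le\coth\frac\lambda2\le1+\frac2\lambda$ give
\begin{equation}\label{eq:var}
\sigma_{\mathrm c}^2=2\sup_f\frac{\Cov(G,f)^2}{\cE_a(f)},\qquad
\sigma_{\mathrm c}^2\vee\Var G\le\sigma_{\mathrm s}^2\le\sigma_{\mathrm c}^2+\Var G .
\end{equation}
Since $K$ is now a variable, the performance measure has to charge for it.

\begin{definition}
The \textbf{continuous} and \textbf{sampled costs} of a scheme are
\[
\Wc\doteq\frac{K\sigma_{\mathrm c}^2}{\mu^\eps(A)^2},\qquad \Ws\doteq\frac{K\sigma_{\mathrm s}^2}{\mu^\eps(A)^2}.
\]
\end{definition}

A total simulation time $KT=\mathcal W/\delta^2$ gives relative standard deviation at most $\delta$, and this is sharp as $\delta\to0$. The benchmark of \cite{DW}, a variance decay rate of $2V(A)$, amounts to subexponential cost. Ordinary PT has $\Ws\ge1/\mu^\eps(A)-1$ at every swap rate, so some weighting is essential.

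\section{Statement of the main results}\label{sec:results}

The optimal schemes have a simple form: a group of hot replicas at one temperature, joined to the target by a geometric bridge.

\begin{definition}
For integers $n,H\ge1$ and $b\in[b_0,1/\eps)$, the ladder $\mathcal B(n,H,b)$ has $K=n+H$ and
\[
\beta_\ell=\eps^{-1}(\eps b)^{(\ell-1)/n}\quad(\ell\le n),\qquad \beta_\ell=b\quad(\ell>n).
\]
The two \textbf{bridged schemes} on this ladder are INS, and PT with any swap rate $a\ge K^5$ and the observable
\begin{equation}\label{eq:Gstar}
G^*(\bx)\doteq\frac1H\sum_{k>n}1_A(x_k)\exp\Big\{\sum_{\ell\le n}(\beta_\ell-\beta_{\ell+1})V(x_\ell)-(\beta_1-b)V(x_k)\Big\}.
\end{equation}
\end{definition}

Lemma \ref{lem:shift} shows that $G^*$ is admissible. It contains no normalizing constants and takes $O(K)$ operations to evaluate, whereas $F_A$ is a sum of $K!$ terms.

\subsection{The optimal cost}

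Our first result gives the order of the optimal cost, uniformly over all rare sets.

\begin{theorem}\label{thm:order}
There are $c,C,\eps_0>0$ such that the following hold for all $\eps<\eps_0$ and all rare sets $A$.
\begin{enumerate}
\item[(a)] Every scheme satisfies $\Ws\ge c(N+L^2)$ and $\Wc\ge cQ$. If $d\ge3$, then $\Wc\ge c(Q+L^2)$.
\item[(b)] Both bridged schemes on $\mathcal B(\lceil L^2\rceil,\lceil L^2\rceil,b_0)$ satisfy
\[
\Ws\le C(N+L^2),\qquad \Wc\le C(Q+L^2).
\]
\end{enumerate}
\end{theorem}

The ladder in (b) depends on neither $A$ nor $V$. For regular sets it has polynomial cost, and in particular it attains the benchmark of \cite{DW}.

The second result gives the exact asymptotics of the sampled cost. Let
\[
\vartheta(b)\doteq e^{bv}Z(b).
\]
This function is strictly convex, and grows exponentially by Lemma \ref{lem:laplace}(i). It therefore has a unique minimizer $b^*$ on $[b_0,\infty)$. If $b^*>b_0$, then $b^*$ is characterized by $\int V\,d\mu^{(b^*)}=v$.

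\begin{theorem}\label{thm:exact}
Let $A$ be a fixed rare set with $N/L^2\to\infty$ as $\eps\to0$. Then the infimum of $\Ws$ over all schemes is $(1+o(1))\,\vartheta(b^*)N$. More precisely:
\begin{enumerate}
\item[(a)] Uniformly over all schemes,
\[
\Ws\ge(1-o(1))\,\vartheta(b^*)\,N\,\exp\Big\{\frac{cL^2}{K+L}\Big\}.
\]
\item[(b)] If $n/L^2\to\infty$, $H/n\to\infty$ and $H/N\to0$, then both bridged schemes on $\mathcal B(n,H,b^*)$ have $\Ws=(1+o(1))\,\vartheta(b^*)N$.
\item[(c)] Every family of schemes with $\Ws=(1+o(1))\,\vartheta(b^*)N$ satisfies $K/L^2\to\infty$, and $\frac1K\sum_\ell\delta_{\beta_\ell}$ converges weakly to $\delta_{b^*}$.
\end{enumerate}
\end{theorem}

The hypothesis holds whenever $N$ grows like a power of $1/\eps$, as in the examples of Section \ref{sec:examples}. By (a), at least $cL^2$ replicas are then needed even to reach the optimal order.

\begin{remark}
The equilibrium start is not essential for polynomial cost. If the replicas start at independent uniform points, the initial density relative to equilibrium is at most $e^{CK/\eps}$. For the schemes of Theorem \ref{thm:order}(b), Lemma \ref{lem:gap} then bounds the total variation distance from equilibrium at time $t$ by $e^{CK/\eps-ct}$. A burn-in time of order $K/\eps$ thus suffices. We do not claim that this burn-in time is optimal.
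\end{remark}

\begin{remark}
The lower bounds concern time averages of admissible observables for tempered replicas. They do not cover methods that change the potential, or estimators that fit normalizing constants from the whole run \cite{SC}. The cost counts simulated time, and we do not analyze time discretization.
\end{remark}

\subsection{Sources of variance reduction}

The design above comes from an inequality that holds for any model. Define
\begin{equation}\label{eq:Gamma}
J\doteq\int_A\frac{p_1^2}{\sum_\ell p_\ell}\,dx,\qquad
\Gamma\doteq\prod_{\ell<K}\int\frac{p_{\ell+1}^2}{p_\ell}\,dx=\prod_{\ell<K}\frac{Z(\beta_\ell)Z(2\beta_{\ell+1}-\beta_\ell)}{Z(\beta_{\ell+1})^2}.
\end{equation}

\begin{theorem}\label{thm:general}
Let $(M,dx)$ be any probability space and let $V$ be bounded and measurable. For every ladder and every measurable $A$,
\[
(1-\mu_1(A))\sqrt J\;\le\;\sqrt{\Var F_A}\;\le\;\sqrt{\Gamma J}+\mu_1(A)\sqrt{\Gamma-1}.
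\]
\end{theorem}

Up to a term of at most $\mu_1(A)^2$, the quantity $J$ is the variance of importance sampling from the mixture $\sum_\ell p_\ell$, as in \cite{VG}. That method needs all the normalizing constants. Theorem \ref{thm:general} says that INS does as well without them, for all rare events at once, when $\Gamma$ is close to $1$.

The replicas therefore have two roles. The hot ones find the part of $A$ that carries its probability, and make $J$ small. The bridge supplies the unknown ratio of normalizing constants, and makes $\Gamma$ small. Mobility imposes no further requirement, since the hot replicas already keep the spectral gap bounded below (Lemma \ref{lem:gap}).

\subsection{Geometric ladders}

Fix $q\in(0,1)$ and consider the ladders $\beta_\ell=q^{\ell-1}/\eps$. Let $\mathcal W(q,\eps)$ be the cost of INS on such a ladder, minimized over all $K$ with $\beta_K\ge b_0$. The next result holds for both the continuous and the sampled cost.

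\begin{theorem}\label{thm:geom}
Let $A$ be regular.
\begin{enumerate}
\item[(a)] If $q<1/2$, then $c/\eps\le\log\mathcal W(q,\eps)\le C/\eps$.
\item[(b)] If $q=1/2$, then $\displaystyle\log\mathcal W(q,\eps)=\frac{d}{4\log2}\,L^2+O(L\log L)$.
\item[(c)] If $q>1/2$, then $\mathcal W(q,\eps)\le\eps^{-\kappa(q)-o(1)}N$, where
$\displaystyle\kappa(q)\doteq\frac d2\cdot\frac{\log(q^2/(2q-1))}{\log(1/q)}$.
\end{enumerate}
\end{theorem}

There is no conflict with \cite{DW}. The ratio $1/2$ is the smallest for which the exponential part of the cost can be removed, and so it is the natural choice when $K$ is fixed. Its penalty lies in the prefactor, which matters once $K$ grows. We have $\kappa(q)\to0$ as $q\to1$. However, a fixed ratio has $K=O(L)$, so in the setting of Theorem \ref{thm:exact} its sampled cost always exceeds the optimum by a power of $1/\eps$.

\section{Proofs of the variance bounds}\label{sec:proof}

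We write $\mu(A)$ for $\mu_1(A)=\mu^\eps(A)$.

\subsection{Proof of Theorem \ref{thm:general}}

Let $\Lambda_k(\bx)\doteq\prod_{\ell<k}p_{\ell+1}(x_\ell)/p_\ell(x_\ell)$. It depends only on $x_1,\dots,x_{k-1}$, and $E\Lambda_k=1$, $E\Lambda_k^2\le\Gamma$.

\begin{lemma}\label{lem:shift}
If $\chi_1,\dots,\chi_K\ge0$ are measurable functions on $M$ with sum $1$, then
\[
G(\bx)=\sum_k\Big(1_A\chi_k\frac{p_1}{p_k}\Big)(x_k)\,\Lambda_k(\bx)
\]
is admissible. In particular $G^*$ is admissible.
\end{lemma}

\begin{proof}
Let $\bx'=(x_k,x_1,\dots,x_{k-1},x_{k+1},\dots,x_K)$. Then $p(\bx')=p(\bx)\Lambda_k(\bx)p_1(x_k)/p_k(x_k)$. For symmetric $u$, a change of variables gives
\[
E[(1_A\chi_k)(x_1)u]=\int(1_A\chi_k)(x_k)\,u(\bx)\,p(\bx')\,d\bx .
\]
Summing over $k$ yields \eqref{eq:adm}. On $\mathcal B(n,H,b)$ take $\chi_k=1_{\{k>n\}}/H$. Then $\Lambda_k=\Lambda_{n+1}$ for $k>n$, the normalizing constants cancel, and we obtain \eqref{eq:Gstar}.
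\end{proof}

The simplest symmetric functions are the sums $u_g(\bx)\doteq\sum_kg(x_k)$. By \eqref{eq:adm} and independence, for admissible $G$,
\begin{equation}\label{eq:linear}
\Cov(G,u_g)=\mu_1(1_Ag)-\mu(A)\mu_1(g),\qquad \Var u_g=\sum_k\Var_{\mu_k}g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $h=1_Ap_1/\sum_\ell p_\ell$. Then $\mu_1(h)=\sum_k\mu_k(h^2)=J$ and $\sum_k\mu_k(h)=\mu(A)$. By \eqref{eq:linear}, $\Cov(F_A,u_h)=(1-\mu(A))J$ and $\Var u_h\le J$. The Cauchy--Schwarz inequality gives the lower bound.

For the upper bound, take $\chi_k=p_k/\sum_\ell p_\ell$ in Lemma \ref{lem:shift}. The resulting $G$ satisfies
\[
G-\mu(A)=\sum_k\Lambda_k\big(h(x_k)-\mu_k(h)\big)+\sum_k\mu_k(h)(\Lambda_k-1).
\]
The terms of the first sum are martingale differences, so its second moment is at most $\Gamma\sum_k\mu_k(h^2)=\Gamma J$. The second sum has $L^2$ norm at most $\mu(A)\sqrt{\Gamma-1}$. Finally, $\Var F_A\le\Var G$.
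\end{proof}

\subsection{Lower bounds for the optimization problem}

On a rare set we have $p_\ell\le1/\vartheta(\beta_\ell)$. Hence Theorem \ref{thm:general} and \eqref{eq:var} show that every scheme satisfies
\begin{equation}\label{eq:basic}
\Ws\ge(1-\mu(A))^2\,N\,\Big(\frac1K\sum_\ell\frac1{\vartheta(\beta_\ell)}\Big)^{-1}\ge(1-\mu(A))^2\,\vartheta(b^*)\,N .
\end{equation}
Also $\mu(A)\le C\eps^{-d/2}e^{-v/\eps}$, which tends to zero uniformly in $A$.

\begin{proof}[Proof of Theorem \ref{thm:order}(a)]
The bound $\Ws\ge cN$ follows from \eqref{eq:basic}. For the others we use \eqref{eq:linear} in the form $\Cov(G,u_g)=\mu(A)(\int g\rho_A\,dx-\mu_1(g))$. As $u_g$ is symmetric, for every swap rate
\[
\cE_a(u_g)=\sum_k\beta_k^{-1}\mu_k(|\nabla g|^2).
\]

Take $g=\log V$. By Lemma \ref{lem:laplace}(iv), $\mu_1(g)\le-L+C$ and $\Var_{\mu_k}g\le C$. Since $g\ge\log v$ on $A$, we get $\Cov(G,u_g)\ge\mu(A)L/2$ and $\Var u_g\le CK$. Thus $\Ws\ge cL^2$. If $d\ge3$, then Lemma \ref{lem:laplace}(ii) and (v) show that $g\in H^1(M)$ and
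\[
\cE_a(u_g)\le C\sum_k\mu_k\big((\beta_kV)^{-1}\big)\le CK.
\]
By \eqref{eq:var}, $\Wc\ge cL^2$.

Next choose $g_0$ of unit $H^1$ norm with $\int g_0\rho_A\,dx=\sqrt Q$. Let $g=\chi(V)g_0$, where $\chi$ is a fixed smooth function equal to $0$ on $[0,v/2]$ and to $1$ on $[v,\infty)$. On $\{V\ge v/2\}$ we have $p^{(b)}\le C(1+b)^{d/2}e^{-bv/2}\le C$. Therefore $\cE_a(u_g)\le CK$, and $|\mu_1(g)|\le1/2$ for small $\eps$. Since $Q\ge1$, we get $\Cov(G,u_g)\ge\mu(A)\sqrt Q/2$, and so $\Wc\ge cQ$.
\end{proof}

Sums of one-particle functions cannot detect the penalty for using too few temperatures. For this we multiply them by a product over the other replicas.

\begin{lemma}\label{lem:few}
For every ladder, every rare set and every $t\in(0,1/2]$,
\[
\frac{K\,EF_A^2}{\mu(A)^2}\ge\frac{\vartheta(b^*)N}{1+CK/N}\,\exp\{2tL-Ct-CKt^2\}.
\]
\end{lemma}

\begin{proof}
Let $r_\ell=\mu_\ell(V^t)$ and $s_\ell=\mu_\ell(V^{2t})$. By Lemma \ref{lem:laplace}(iv),
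\begin{equation}\label{eq:rs}
r_1\le e^{-tL+Ct},\qquad s_\ell\ge e^{-Ct}\beta_\ell^{-2t},\qquad s_\ell\le e^{Ct^2}r_\ell^2 .
\end{equation}
Consider the nonnegative symmetric function
\[
u(\bx)=\sum_k\rho_A(x_k)\prod_{\ell\ne k}V(x_\ell)^t .
\]
Using \eqref{eq:adm} and keeping only the term $k=1$, we get $E[F_Au]\ge\mu(A)N\prod_{\ell\ge2}r_\ell$. By independence,
\[
Eu^2=\Big(\prod_\ell s_\ell\Big)\Big[\sum_k\frac{\mu_k(\rho_A^2)}{s_k}+\sum_{j\ne k}\frac{\mu_j(\rho_AV^t)}{s_j}\,\frac{\mu_k(\rho_AV^t)}{s_k}\Big].
\]
We have $\beta^{2t}\le1+2t\beta$, and $b/\vartheta(b)$ is bounded. Hence, on $A$,
\[
\frac{p_k}{s_k}\le e^{Ct}\,\frac{1+2t\beta_k}{\vartheta(\beta_k)}\le\frac{e^{C't}}{\vartheta(b^*)} .
\]
Since $\int\rho_A\,dx=1$ and $V$ is bounded, the square bracket is at most $e^{Ct}KN/\vartheta(b^*)+CK^2$. By \eqref{eq:rs},
\[
\frac{\prod_{\ell\ge2}r_\ell^2}{\prod_\ell s_\ell}=r_1^{-2}\prod_\ell\frac{r_\ell^2}{s_\ell}\ge e^{2tL-Ct-CKt^2}.
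\]
The lemma now follows from $EF_A^2\ge(E[F_Au])^2/Eu^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(a) and (c)]
Put $K_0=L\sqrt N$, so that $K_0/L^2\to\infty$ and $K_0/N\to0$. If $K\ge K_0$, the exponential factor in (a) is $1+o(1)$, and \eqref{eq:basic} suffices.

If $K<K_0$, apply Lemma \ref{lem:few} with $t=c_1L/(K+L)$. Choose $c_1\le1/2$ so small that $CKt\le L/2$. The exponent in the lemma is then at least $tL$ for small $\eps$. Since $\Ws\ge K\,EF_A^2/\mu(A)^2-K$ and $K=o(N)$, part (a) follows.

For (c), part (a) forces $K/L^2\to\infty$. The first inequality in \eqref{eq:basic} forces $\frac1K\sum_\ell1/\vartheta(\beta_\ell)\to1/\vartheta(b^*)$. Outside any neighborhood of $b^*$ in $[b_0,\infty)$, the supremum of $1/\vartheta$ is strictly less than $1/\vartheta(b^*)$. This gives the weak convergence.
\end{proof}

For geometric ladders with $q\le1/2$ we test against configurations in which every replica has energy of order one.

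\begin{lemma}\label{lem:geomlower}
Let $A$ be regular, fix $q\le1/2$, and let $\beta_\ell=q^{\ell-1}/\eps$. Put $\kappa_\ell\doteq\beta_{\ell-1}-2\beta_\ell\ge0$. Every scheme on this ladder satisfies
\[
\log(1+\Wc)\ge v\beta_K+\frac v2\sum_{\ell=2}^K\kappa_\ell-\sum_{\ell=1}^K\log Z(\beta_\ell)-CL\log L .
\]
\end{lemma}

\begin{proof}
Since $\beta_K\ge b_0$, we have $K\le CL$. Let $B_1\subset A$ be a ball of radius $c\eps$ on which $V\le v+\eps$. For $2\le\ell\le K$, choose by continuity a point with energy $v_\ell=\frac v2+\frac{(\ell-1)v}{2K}$. Let $B_\ell$ be a ball of radius $c/K$ around it on which $|V-v_\ell|\le v/(10K)$. On $B_1\times\dots\times B_K$ we then have
\begin{equation}\label{eq:ordered}
V(x_2)<\dots<V(x_K)<v\le V(x_1).
\end{equation}
Moreover, the minimum $v_\ell^-$ and maximum $v_\ell^+$ of $V$ on $B_\ell$ satisfy $2v_\ell^--v_\ell^+\ge v/2$ for $\ell\ge2$.

Take Lipschitz functions $0\le\varphi_\ell\le1_{B_\ell}$ that equal $1$ on the concentric balls of half the radius, with $|\nabla\varphi_\ell|\le C/\eps$. Define
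\[
U(\bx)=\varphi_1(x_1)\prod_{\ell\ge2}\varphi_\ell(x_\ell)e^{(\beta_{\ell-1}-\beta_\ell)V(x_\ell)},\qquad u(\bx)=\sum_\tau U(\bx_\tau),
\]
and let $\Theta=\prod_\ell|B_\ell|/Z(\beta_\ell)$. By \eqref{eq:adm},
\begin{equation}\label{eq:num}
E[Gu]\ge\int Up\,d\bx\ge e^{-1}2^{-dK}\,\Theta\,\exp\Big\{-\frac v\eps+\sum_{\ell\ge2}\kappa_\ell v_\ell^-\Big\}.
\end{equation}

Let $\bar U$ be $U$ with each $\varphi_\ell$ replaced by $1_{B_\ell}$, so that $U^2+|\nabla U|^2\le CK\eps^{-2}\bar U^2$. The $K!$ terms of $u$ have disjoint supports. By \eqref{eq:ordered} and the rearrangement inequality, on the support of $\bar U$ the largest of the numbers $p(\bx_\tau)$ is $p(x_2,\dots,x_K,x_1)$. Hence
\begin{align}
Eu^2+\cE(u)&\le CK\eps^{-2}K!\int\bar U(\bx)^2\,p(x_2,\dots,x_K,x_1)\,d\bx\nonumber\\
&\le CK\eps^{-2}K!\;\Theta\,\exp\Big\{-\beta_Kv+\sum_{\ell\ge2}\kappa_\ell v_\ell^+\Big\}.\label{eq:den}
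\end{align}

Write $E[Gu]=\mu(A)Eu+\Cov(G,u)$. Since $u$ is symmetric, \eqref{eq:var} and the Cauchy--Schwarz inequality give
\[
(E[Gu])^2\le\big(\mu(A)^2+\sigma_{\mathrm c}^2/2\big)\big(Eu^2+\cE(u)\big).
\]
Now insert \eqref{eq:num}, \eqref{eq:den} and $\mu(A)\le C\eps^{-d/2}e^{-v/\eps}$. The factors $K!$, $2^{dK}$, $\prod_\ell|B_\ell|$ and the powers of $\eps$ each have logarithm $O(L\log L)$.
\end{proof}

\subsection{Upper bounds for the optimization problem}

From here on, constants in statements about $\mathcal B(n,H,b)$ may also depend on an upper bound for $b$. Thus $c\le p^{(b)}\le C$, and the Poincar\'e inequality on the torus gives, for $g\in H^1(M)$,
\begin{equation}\label{eq:hot}
\|g-\mu^{(b)}(g)\|_{H^1}^2\le Cb^{-1}\mu^{(b)}(|\nabla g|^2).
\end{equation}
Let $\cP$ be the least constant such that $\Var f\le\cP\,\cE_a(f)$ for all $f$ in the domain of $\cE_a$.

\begin{lemma}\label{lem:upper}
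Both bridged schemes on $\mathcal B(n,H,b)$ satisfy
\begin{align*}
\Wc&\le C\Big[\frac KH\,\Gamma Q+\cP K(\Gamma-1)\Big],\\
\Ws&\le\Wc+K(\Gamma-1)+\frac KH\,\Gamma\int\frac{\rho_A^2}{p^{(b)}}\,dx .
\end{align*}
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_{n+1}$ and $h=\rho_A/p^{(b)}$. Then $E\Lambda=1$, $E\Lambda^2=\Gamma$, $\mu^{(b)}(h)=1$, and
\begin{equation}\label{eq:split}
\frac{G^*}{\mu(A)}-1=\frac\Lambda H\sum_{k>n}\big(h(x_k)-1\big)+(\Lambda-1).
\end{equation}
The $H+1$ terms on the right are orthogonal, because $\Lambda$ depends only on $x_1,\dots,x_n$. Hence
\[
\frac{\Var F_A}{\mu(A)^2}\le\frac{\Var G^*}{\mu(A)^2}\le\frac\Gamma H\int\frac{\rho_A^2}{p^{(b)}}\,dx+\Gamma-1 .
\]
With \eqref{eq:var}, this proves the second inequality.

For the first, fix $k>n$ and regard a test function $f$ as a function $g$ of $x_k$ alone. By the definition of $Q$ and \eqref{eq:hot},
\[
\Big|\int(h-1)g\,d\mu^{(b)}\Big|=\Big|\int\rho_A\big(g-\mu^{(b)}(g)\big)dx\Big|\le C\sqrt Q\,\big(b^{-1}\mu^{(b)}(|\nabla g|^2)\big)^{1/2}.
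\]
Multiply by $\Lambda$ and integrate over the other coordinates. The Cauchy--Schwarz inequality gives $|E[\Lambda(h(x_k)-1)f]|\le C\sqrt{\Gamma Q\,\cE_k(f)}$. Summing over $k$ in \eqref{eq:split}, we obtain
\[
\frac{|\Cov(G^*,f)|}{\mu(A)}\le C\sqrt{\frac{\Gamma Q}{H}\,\cE(f)}+\sqrt{(\Gamma-1)\,\cP\,\cE_a(f)} .
\]
Now use \eqref{eq:var}. For INS only symmetric $f$ occur, and for these $\Cov(F_A,f)=\Cov(G^*,f)$.
\end{proof}

\section{Bounds on the error terms $\Gamma$ and $\cP$}\label{sec:error}

\begin{lemma}\label{lem:Gamma}
On $\mathcal B(n,H,b)$ with $n\ge L^2$ we have $\log\Gamma\le CL^2/n$.
\end{lemma}

\begin{proof}
The ratio $q=(\eps b)^{1/n}$ satisfies $1-q\le CL/n\le1/4$. The factors in \eqref{eq:Gamma} with $\ell>n$ equal $1$. For $\ell\le n$, the logarithm of the $\ell$th factor is a second difference of $\log Z$ with step $(1-q)\beta_\ell$, taken within $[\beta_\ell/2,\beta_\ell]$. Since $(\log Z)''(s)=\Var_{\mu^{(s)}}V\le C/s^2$ by Lemma \ref{lem:laplace}(iii), it is at most $C(1-q)^2$. Sum over $\ell\le n$.
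\end{proof}

To bound $\cP$ we will exchange each bridge replica directly with a hot one. The next lemma shows that exchanges between neighbors control these moves, whatever the energies.

\begin{lemma}\label{lem:hex}
For every ladder and $i<j<k$ we have $D_{ik}\le9(D_{ij}+D_{jk})$. Consequently $D_{ij}\le9K^4\sum_{\ell<K}D_{\ell,\ell+1}$ for all $i<j$.
\end{lemma}

\begin{proof}
Fix $\bx$ and consider the six rearrangements of its coordinates in positions $i,j,k$. Name the three points $1,2,3$ in order of nondecreasing energy, and write each rearrangement as a word. Since $\beta_i\ge\beta_j\ge\beta_k$, exchanging two letters that are in decreasing order never decreases $p$. The three pairs of words related by the exchange of positions $i$ and $k$ are the endpoints of the paths
\[
321\to231\to213\to123,\qquad312\to132\to123\to213,\qquad231\to213\to123\to132 .
\]
Each step exchanges positions $i,j$ or positions $j,k$. On each path the first word has the smallest value of $p$. Apply the Cauchy--Schwarz inequality along each path. The paths have length three and no step is used more than three times, so the first claim follows on integrating over $\bx$.

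By repeated bisection, $D_{ij}\le9^m\sum_{i\le\ell<j}D_{\ell,\ell+1}$ whenever $j-i\le2^m$. The least such $m$ satisfies $9^m\le9K^4$.
\end{proof}

\begin{lemma}\label{lem:gap}
On $\mathcal B(n,H,b)$, for every $a\in[K^5,\infty]$, we have $\cP\le CK/H$.
\end{lemma}

\begin{proof}
Let $\mathcal V_\ell(f)$ be the expectation of the conditional variance of $f$ given all coordinates but $x_\ell$. The Efron--Stein inequality for product measures \cite[Theorem 3.1]{BLM} states that $\Var f\le\sum_\ell\mathcal V_\ell(f)$. For $k>n$, \eqref{eq:hot} gives $\mathcal V_k\le C\cE_k$. We claim that for $\ell\le n<k$,
\begin{equation}\label{eq:claim}
\mathcal V_\ell\le C(\cE_\ell+\mathcal V_k+D_{\ell k}).
\end{equation}
Given this, assign to each $\ell\le n$ a partner $k(\ell)>n$, using each partner at most $\lceil n/H\rceil$ times. Then
\[
\Var f\le C\frac KH\,\cE(f)+C\sum_{\ell\le n}D_{\ell,k(\ell)}(f).
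\]
The last sum vanishes for symmetric $f$, and in general it is at most $9K^5\sum_{\ell<K}D_{\ell,\ell+1}(f)$ by Lemma \ref{lem:hex}. This proves the lemma.

To prove \eqref{eq:claim}, choose a small open ball $O$ around $y_1$ on which $\nabla^2V\ge\lambda I$ with $\lambda>0$. Let $\eta=\min_{M\setminus O}V>0$ and $S=\{V\le\eta/3\}$, so that $|S|>0$. Then $Z(\beta_\ell)\ge|S|e^{-\beta_\ell\eta/3}$. Hence for $y\notin O$, $z\in S$ and any $y'\in M$,
\begin{equation}\label{eq:key}
p_\ell(y)\le p_\ell(z),\qquad
\frac{p_\ell(y)\,p_\ell(y')}{p_\ell(z)}\le\frac{e^{-2\beta_\ell\eta/3}}{Z(\beta_\ell)}\le\frac1{|S|}.
\end{equation}

Freeze all coordinates except the $\ell$th and the $k$th, and write $f(y,x)$ with $y$ in position $\ell$ and $x$ in position $k$. The frozen coordinates are integrated out at the end. We must bound
\[
\frac12\iiint\big(f(y,x)-f(y',x)\big)^2p_\ell(y)p_\ell(y')p_k(x)\,dy\,dy'\,dx .
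\]
The Brascamp--Lieb inequality \cite{BL} implies that a probability density $e^{-\Phi}$ on a convex set, with $\nabla^2\Phi\ge\lambda'I$, satisfies a Poincar\'e inequality with constant $1/\lambda'$. Applied to $\mu_\ell(\cdot\,|\,O)$ with $\lambda'=\lambda\beta_\ell$, it bounds the contribution of $y,y'\in O$ by $\cE_\ell(f)/\lambda$.

By symmetry it remains to treat $y\notin O$. Introduce $z$ uniformly distributed on $S$, and use the path
\[
(y,x)\to(y,z)\to(z,y)\to(z,y')\to(y',z)\to(y',x).
\]
It suffices to bound the integral of each of the five squared increments against the weight
\[
|S|^{-1}1_{O^c}(y)1_S(z)\,p_\ell(y)p_\ell(y')p_k(x).
\]
In each case we integrate out the variables that do not occur in the increment, and use $c\le p_k\le C$.
\begin{itemize}
\item For the first step the weight is at most $Cp_\ell(y)p_k(x)p_k(z)$, which gives $C\mathcal V_k$. The fifth step is the same with $y'$ in place of $y$.
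\item For the second step it is at most $C(p_\ell(y)\wedge p_\ell(z))$, by the first inequality in \eqref{eq:key}. This gives $CD_{\ell k}$.
\item For the third step it is at most $Cp_\ell(z)p_k(y)p_k(y')$, by the second inequality in \eqref{eq:key}. This gives $C\mathcal V_k$.
\item For the fourth step it is $|S|^{-1}1_S(z)\mu_\ell(O^c)p_\ell(y')$. Integrating the second inequality in \eqref{eq:key} over $y\notin O$ shows that this is at most $C(p_\ell(y')\wedge p_\ell(z))$. This gives $CD_{\ell k}$.
\end{itemize}
Together these bounds prove \eqref{eq:claim}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:order}(b)]
With $n=H=\lceil L^2\rceil$, Lemmas \ref{lem:Gamma} and \ref{lem:gap} give $\Gamma\le C$ and $\cP\le C$. Apply Lemma \ref{lem:upper}, using $p^{(b_0)}\ge c$ and $Q\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(b)]
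Here $K/H\to1$, $\Gamma\to1$, $\cP\le C$ and $K=o(N)$. The Fourier coefficients of the probability density $\rho_A$ have modulus at most $1$. Splitting the Fourier series for $Q$ at frequency $R\ge1$ therefore gives $Q\le CR^d+N/R^2$. Since $N\to\infty$, it follows that $Q=o(N)$. By Lemma \ref{lem:upper}, $\Wc=o(N)$.

The probability density $\rho_A^2/N$ is that of $\mu^{\eps/2}(\cdot\,|\,A)$. Under this law $V$ converges in probability to $v=\operatorname{ess\,inf}_AV$. Hence
\[
\int\frac{\rho_A^2}{p^{(b^*)}}\,dx=Z(b^*)\int\rho_A^2e^{b^*V}dx=(1+o(1))\,\vartheta(b^*)N .
\]
Lemma \ref{lem:upper} gives the upper bound on $\Ws$, and part (a) gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Since $\Wc\le\Ws$, it is enough to bound $\Wc$ from below and $\Ws$ from above. For the upper bounds take the longest allowed ladder. It is $\mathcal B(K-1,1,\beta_K)$ with $b_0\le\beta_K<b_0/q$ and $K=L/\log(1/q)+O(1)$. Lemmas \ref{lem:upper} and \ref{lem:gap} give
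\begin{equation}\label{eq:geomup}
\Ws\le CK^2\,\Gamma N,\qquad\Gamma=\prod_{\ell<K}\frac{Z(\beta_\ell)Z((2q-1)\beta_\ell)}{Z(q\beta_\ell)^2}.
\end{equation}
Recall that $N\le C\eps^{-d}$.

(a) Each factor of $\Gamma$ is at most $e^{C\beta_\ell}$, so $\log\Gamma\le C/\eps$. For the lower bound, use Lemma \ref{lem:geomlower} and $Z(\beta_\ell)\le1$. If $K=1$ then $\beta_K=1/\eps$, and otherwise $\kappa_2=(1-2q)/\eps$.

(b) For any allowed $K$, the numbers $\log\beta_\ell$ form an arithmetic progression with step $\log2$. Hence
\[
\sum_{\ell\le K}\log\beta_\ell=\frac{L^2-\log^2\beta_K}{2\log2}+O(L).
\]
By Lemma \ref{lem:laplace}(i), the $\ell$th factor of $\Gamma$ is at most $C\beta_\ell^{d/2}$, and \eqref{eq:geomup} gives the upper bound. By Lemmas \ref{lem:geomlower} and \ref{lem:laplace}(i),
\[
\log(1+\Wc)\ge\frac{d}{4\log2}L^2+\Big(v\beta_K-\frac{d}{4\log2}\log^2\beta_K\Big)-CL\log L .
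\]
The expression in parentheses is bounded below on $\beta_K\ge b_0$.

(c) By Lemma \ref{lem:laplace}(i), the factors of $\Gamma$ are bounded, and converge to $(q^2/(2q-1))^{d/2}$ as $\beta_\ell\to\infty$. For each $R$, the number of $\ell$ with $\beta_\ell\le R$ stays bounded as $\eps\to0$. Hence $\log\Gamma=(\kappa(q)+o(1))L$, and \eqref{eq:geomup} completes the proof.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}[A metastable well]
Let $y_2\ne y_1$ be a nondegenerate local minimum. Let $A$ be a closed neighborhood of $y_2$ on which $y_2$ is the unique minimizer of $V$. Laplace's method gives $N\sim(4\pi\eps)^{-d/2}\sqrt{\det\nabla^2V(y_2)}$, where $\pi$ now denotes the usual constant. By Theorem \ref{thm:exact},
\[
\inf\Ws\sim\frac{\sqrt{\det\nabla^2V(y_2)}}{(4\pi\eps)^{d/2}}\;\min_{b\ge b_0}\int_Me^{-b(V(x)-V(y_2))}dx .
\]
For $d\ge3$, $Q$ is of order $\eps^{1-d/2}$. This follows from the Sobolev bound $Q\le C\|\rho_A\|_{L^{2d/(d+2)}}^2$ and from testing with a bump of radius $\sqrt\eps$. Hence $\inf\Wc$ is of order $\eps^{1-d/2}$.

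No barrier height appears in these formulas. On the other hand, the exponent $d/2$ is also that of importance sampling from the uniform distribution. For the probability of a single well, no choice of temperatures removes this dependence on the dimension.
\end{example}

\begin{example}[An energy tail]
Let $A=\{V\ge v\}$, where $v\in(0,\max V)$ is a regular value of $V$, and let $\omega=\int_{\{V=v\}}|\nabla V|^{-1}dS$. The coarea formula gives $N\sim1/(2\omega\eps)$, so that
\[
\inf\Ws\sim\frac{\vartheta(b^*)}{2\omega\,\eps}.
\]
The trace theorem on the level sets near $\{V=v\}$ shows that $Q$ stays bounded. Hence for $d\ge3$, $\inf\Wc$ is of order $\log^2(1/\eps)$. Here the optimal orders do not depend on the dimension.
\end{example}

\section{Appendix}

\begin{lemma}\label{lem:laplace}
Under Condition \ref{con:V} the following hold.
\begin{enumerate}
\item[(i)] $c\le(1+b)^{d/2}Z(b)\le C$ for $b\ge0$, and $b^{d/2}Z(b)$ has a positive limit as $b\to\infty$.
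\item[(ii)] For each $s>-d/2$, $\sup_{b\ge b_0}\mu^{(b)}((bV)^s)<\infty$.
\item[(iii)] $\Var_{\mu^{(b)}}V\le C/b^2$ for $b>0$.
\item[(iv)] The function $\psi_b(s)=\log\mu^{(b)}((bV)^s)$ satisfies $\psi_b(0)=0$ and $|\psi_b'|+|\psi_b''|\le C$ on $[0,1]$, uniformly in $b\ge b_0$. In particular, the mean and variance of $\log(bV)$ under $\mu^{(b)}$ are uniformly bounded.
\item[(v)] $|\nabla V|^2\le CV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the distance to $y_1$. By Condition \ref{con:V} and compactness, $cr^2\le V\le Cr^2$ and $|\nabla V|\le Cr$ on $M$. This gives (v). For $s>-d/2$ and $b>0$,
\[
\int_M(bV)^se^{-bV}dx\le C_s\int_{\mathbb R^d}(b|y|^2)^se^{-cb|y|^2}dy=C_s'\,b^{-d/2}.
\]
Integrating only over $\{r\le(1+b)^{-1/2}\}$ gives $Z(b)\ge c(1+b)^{-d/2}$. Together with $Z(b)\le1$, these bounds prove (ii) and the inequalities in (i). The limit in (i) is Laplace's formula. Part (iii) follows from (ii) with $s=2$ when $b\ge b_0$, and from the boundedness of $V$ otherwise.

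For (iv), put $Y=\log(bV)$. For $s\in[0,1]$ and $j\le2$ we have $|Y|^je^{sY}\le C(e^{-Y/4}+e^{2Y})$, and the right side has bounded mean by (ii). By Jensen's inequality, $\mu^{(b)}(e^{sY})\ge\exp\{-\mu^{(b)}(|Y|)\}\ge c$. Differentiating under the integral sign now gives the bounds on $\psi_b'$ and $\psi_b''$.
\end{proof}

\end{document}
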